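\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{req}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\setlist[enumerate]{label=$(\roman*)$}

\title{A population structured in phenotype and space:\\
the critical case, invasion,\\ and arbitrary long-time dynamics}
\author{Claude}
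\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a Fisher-KPP model for a population structured in phenotype and living in a periodic environment, with a competition which is nonlocal in the phenotype. Boutillon and Rossi related the survival of the population to the sign of a generalised principal eigenvalue $\lambda$. They left open the case $\lambda=0$, as well as the convergence to a stationary state when $\lambda>0$.

We first prove that, under their assumptions on the fitness, every solution gets extinct when $\lambda\leq0$. Without their assumption on large phenotypes, extinction at $\lambda=0$ holds for all landscapes if and only if space or phenotype has dimension at most $6$. Next, we show that when $\lambda>0$ the population invades the whole space, with a lower bound independent of the initial datum. Finally, we disprove convergence to a stationary state. In every dimension, the model reproduces any prescribed dissipative finite-dimensional flow, up to an arbitrarily small error. Stable cycles, multiple stable equilibria and chaos all occur.
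\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Presentation of the model}

Let $N,P\geq1$, and let $\Theta$ be $\R^P$ or a bounded $C^2$ domain of $\R^P$, with outward normal $\nu$. The density $u(t,x,\theta)$ of individuals having position $x$ and phenotype $\theta$ obeys
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
\partial_tu&=\Delta_xu+\Delta_\theta u+u\,\big(r(x,\theta)-\rho(t,x)\big),&&t>0,\ (x,\theta)\in\R^N\times\Theta,\\
\nu\cdot\nabla_\theta u&=0,&&t>0,\ (x,\theta)\in\R^N\times\partial\Theta,
\end{aligned}
\right.
\end{equation}
with $u(0)=u_0$ and
\[\rho=\rho[u]:=\int_\Theta u\de\theta.\]
The two Laplacians describe movements and mutations. The fitness landscape $r$ is periodic in $x$. Boundary conditions are void when $\Theta=\R^P$.

Boutillon and Rossi \cite[Theorem~2.4]{BR} gave a criterion for persistence in terms of the generalised principal eigenvalue $\lambda[r]$ of the linearised operator. Assuming that $r$ is asymptotically nonpositive for large $\theta$, they proved that $u\to0$ uniformly if $\lambda[r]<0$ and $u_0$ has compact support, and that $\liminf_{t\to\infty}\sup_x\rho(t,x)>0$ if $\lambda[r]>0$. Three questions remain, of which the first and the last are raised in \cite{BR}.
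\begin{enumerate}[label=\arabic*.]
\item \emph{What happens when $\lambda[r]=0$, and for general initial data?}
\item \emph{Does a persistent population settle at every location?}
\item \emph{Does it converge to a stationary state, or can it approach a cycle?}
\end{enumerate}
We answer them in Sections~\ref{ss:ext}, \ref{ss:inv} and~\ref{ss:dyn} respectively.

\subsection{Related models}

\paragraph{The local equation.}
For $\partial_tu=\Delta u+r(x)u-u^2$ with $r$ periodic, solutions tend to $0$ if the principal eigenvalue is nonpositive, and to the unique positive steady state otherwise \cite{BHR}. The speed of invasion is given by the Freidlin-G\"artner formula \cite{GF,Wei}. Without periodicity, Rossi and Tough \cite{RT} recently found that positive steady states can exist at criticality, and they obtained a sharp threshold on the dimension. The threshold in Theorem~\ref{thm:ext} is a counterpart of their phenomenon. Our equation is periodic and has no comparison principle, and the relevant dimension turns out to be $\min\{N,P\}$ rather than $N+P$.

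\paragraph{Structured populations.}
If $r$ does not depend on $x$ and $-r$ is coercive, Berestycki, Jin and Silvestre \cite{BJS} proved that a persistent population spreads and converges to a unique steady state. Alfaro and Peltier \cite{AP} constructed steady states and fronts for small perturbations of this situation. In periodic environments, Freidlin-G\"artner formulas are due to Girardin \cite{Gir} for finitely many phenotypes and to Boutillon \cite{Bou} for a bounded set of phenotypes. We claim no novelty for the formula when $\Theta$ is bounded; Theorem~\ref{thm:inv} also covers $\Theta=\R^P$ without coercivity. The idea of bounding the nonlocal term by a local one, which we use in Lemma~\ref{lem:local}, appears in \cite{ABR,BHRy}.

\paragraph{Complex dynamics.}
Smale \cite{Sma} showed that competitive systems with suitably chosen nonlinearities can have arbitrary dynamics, and Kozlov and Vakulenko \cite{KV} obtained complex dynamics in Lotka-Volterra systems with many species. The method of realising vector fields on invariant manifolds of parabolic equations is due to Pol\'a\v cik, see \cite{Pol}. Hopf bifurcations for a different nonlocal population equation were recently found by Lou and Xin \cite{LX}. We follow the realisation strategy. The difficulty is that in \eqref{eq:main} the diffusion and the nonlinearity are fixed, and only the coefficient $r$ can be chosen.

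\section{Main results}

\subsection{Assumptions on the landscape}

We write $z=(x,\theta)$, $\Omega=\R^N\times\Theta$, $\Omega_\#=\T^N\times\Theta$ with $\T=\R/\Z$, and $\cC=[0,1]^N$. We set $\Delta=\Delta_x+\Delta_\theta$, $\cL=\Delta+r$ and $\bar r=\sup r^+$. The two assumptions of \cite{BR} are
\begin{gather}
r\in L^\infty_{loc}(\overline\Omega)\text{ is bounded above and $1$-periodic in $x$},\tag{H1}\label{H1}\\
\limsup_{|\theta|\to\infty}\ \sup_{x\in\R^N}r(x,\theta)\leq0.\tag{H2}\label{H2}
\end{gather}
We always assume \eqref{H1}. Condition \eqref{H2} is void if $\Theta$ is bounded. The generalised principal eigenvalue is
\begin{equation}\label{eq:lambda}
\lambda[r]:=\inf\{k\ :\ \exists\phi>0,\ \cL\phi\leq k\phi\text{ in }\Omega,\ \nu\cdot\nabla_\theta\phi\geq0\text{ on }\partial\Omega\},
\end{equation}
where $\phi\in W^2_{q,loc}(\overline\Omega)$ for some $q>N+P+1$.

Initial data are continuous, bounded, nonnegative, not identically zero, and belong to $L^\infty(\R^N;L^1(\Theta))$. We use three results of \cite{BR} (Theorem~2.1 and Propositions~2.3 and~4.2), which require only \eqref{H1}.
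\begin{itemize}
\item Each initial datum gives a unique solution, and $u,\rho$ are bounded, and positive for $t>0$.
\item There is $\varphi>0$, $1$-periodic in $x$, with $\cL\varphi=\lambda[r]\varphi$ and $\nu\cdot\nabla_\theta\varphi=0$.
\item If $\Theta=\R^P$, then $\lambda[r]$ is the limit as $R\to\infty$ of the Dirichlet principal eigenvalues of $\cL$ in $\{|z|<R\}$, and also of those in $\T^N\times\{|\theta|<R\}$.
\end{itemize}

\subsection{Extinction and the critical case}\label{ss:ext}

\begin{thm}\label{thm:ext}
Under \eqref{H1}, statements $(i)$--$(iii)$ hold for every solution of \eqref{eq:main}.
\begin{enumerate}
\item If $\lambda[r]\leq0$ and \eqref{H2} holds, then $\|u(t)\|_\infty+\|\rho(t)\|_\infty\to0$ as $t\to\infty$. If $\Theta$ is bounded, this quantity is $O(1/t)$.
\item If $\lambda[r]<0$, then $\|u(t)\|_\infty+\|\rho(t)\|_\infty=O(e^{-\gamma t})$ for every $\gamma<|\lambda[r]|$.
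\item If $\lambda[r]=0$, $\Theta=\R^P$ and $\min\{N,P\}\leq6$, then $\|u(t)\|_\infty\to0$.
\end{enumerate}
The restriction on the dimensions is sharp:
\begin{enumerate}[resume]
\item If $\Theta=\R^P$ and $\min\{N,P\}\geq7$, there are a landscape satisfying \eqref{H1}, with $\lambda[r]=0$, and a solution such that $\inf_{t>0}\|u(t)\|_\infty>0$ and $\inf_{t>0}\|\rho(t)\|_\infty>0$.
\end{enumerate}
\end{thm}

The rate $1/t$ is attained when $r\equiv0$ and $u_0$ is constant.

\subsection{Persistence and invasion}\label{ss:inv}

For $p\in\R^N$, let $k(p)$ be the infimum \eqref{eq:lambda} restricted to the functions $\phi$ such that $e^{p\cdot x}\phi$ is $1$-periodic in $x$. Then $\lambda[r]\leq k(p)\leq\bar r+|p|^2$. We define the compact convex set
\[\cW:=\{\xi\in\R^N\ :\ \xi\cdot p\leq k(p)\text{ for all }p\in\R^N\}.\]

\begin{thm}\label{thm:inv}
Assume \eqref{H1}, \eqref{H2} and $\lambda[r]>0$. Then $\cW$ is a neighbourhood of $0$. There is $\delta_*>0$, depending only on $r$ and $\Theta$, such that every solution satisfies
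\[\liminf_{t\to\infty}\ \inf_{x\in tE}\rho(t,x)\geq\delta_*\qquad\text{for every compact set }E\subset\operatorname{int}\cW.\]
The same holds for $\inf_{|\theta|\leq R}u(t,x,\theta)$, with a constant depending also on $R$. If $u_0$ has compact support, then
\[\lim_{t\to\infty}\ \sup_{x\in tE,\ \theta\in\Theta}\big(\rho(t,x)+u(t,x,\theta)\big)=0\qquad\text{for every closed set }E\subset\R^N\setminus\cW.\]
\end{thm}

Under the assumptions of \cite{BR}, the criterion is therefore complete. Whatever the initial datum, the population vanishes if $\lambda[r]\leq0$ and settles everywhere if $\lambda[r]>0$.

\begin{req}
Two points are not settled here when \eqref{H2} fails. In Theorem~\ref{thm:ext}$(iii)$, we do not prove that $\rho\to0$. When $\lambda[r]>0$, we only know that persistence holds on average:
\[\liminf_{t\to\infty}\frac1t\int_0^t\|\rho(s)\|_\infty\de s\geq\lambda[r].\]
Indeed, if $(\lambda_R,\varphi_R)$ is the Dirichlet principal eigenpair in $\{|z|<R\}$, then for $t\geq1$ the bounded function $u$ lies above a positive multiple of $\exp(\lambda_Rt-\int_0^t\|\rho\|_\infty)\varphi_R$.
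\end{req}

\subsection{Long-time behaviour of a persistent population}\label{ss:dyn}

Let $X$ be the space of continuous functions $v$ on $\T^N\times\overline\Theta$ such that $e^{|\theta|}v\to0$ as $|\theta|\to\infty$, with the norm $\sup e^{|\theta|}|v|$. If $\Theta$ is bounded, this is the space of all continuous periodic functions. The next result says that the numbers of individuals in $d$ patches can be made to follow any given differential equation.

\begin{thm}\label{thm:dyn}
Let $N$, $P$ and $\Theta$ be arbitrary. Let $\cB\subset(0,\infty)^d$ be a closed ball, let $F$ be a smooth vector field on $\R^d$ pointing strictly inward on $\partial\cB$, and let $\delta>0$. There exist a smooth landscape $r$ satisfying \eqref{H1}, \eqref{H2} and $\lambda[r]>0$, disjoint balls $U_1,\dots,U_d\subset\cC$ and constants $a_*,\kappa_*>0$ such that, with
\[Y[u]:=\Big(a_*\int_{U_k}\rho[u]\de x\Big)_{1\leq k\leq d},\]
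the following properties hold.
\begin{enumerate}
\item There are a vector field $\widetilde F$, with $\|\widetilde F-F\|_{C^1(\cB)}\leq\delta$, and a $C^1$ embedding $\iota:\cB\to X$, with $|Y[\iota(y)]-y|\leq\delta$, such that $t\mapsto\iota(y(\kappa_*t))$ satisfies \eqref{eq:main} for every trajectory $y$ of $\widetilde F$ in $\cB$. This function is positive if $y$ lies in $\cB$ for all times in $\R$.
\item There are $C,c>0$ such that, if $y_0\in\operatorname{int}\cB$ and $u_0\in X$ is close enough to $\iota(y_0)$, then some trajectory $y$ of $\widetilde F$ satisfies
\[\|u(t)-\iota(y(\kappa_*t))\|_X\leq Ce^{-ct}\|u_0-\iota(y_0)\|_X\qquad\text{for all }t\geq0.\]
\item For every $y_0\in\cB$, there are an initial datum $u_0\in C_c^\infty(\Omega)$ and a $C^1$ curve $y$ such that $|y(0)-y_0|\leq\delta$ and, for all $t\geq0$,
\[|y'(t)-F(y(t))|\leq\delta,\qquad|Y[u(t)]-y(\kappa_*t)|\leq\delta.\]
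\end{enumerate}
\end{thm}

\begin{cor}\label{cor:dyn}
For arbitrary $N$, $P$ and $\Theta$, each of the following situations occurs for some smooth $r$ satisfying \eqref{H1}, \eqref{H2} and $\lambda[r]>0$.
\begin{enumerate}
\item There is a positive, nonstationary, time-periodic solution which is orbitally asymptotically stable in $X$. Moreover, for some $u_0\in C_c^\infty(\Omega)$ and some ball $U$, the quantity $\int_U\rho(t,x)\de x$ has no limit as $t\to\infty$.
\item There are at least any prescribed number of positive stationary states which are asymptotically stable in $X$.
\item There is a compact invariant set of positive functions in $X$ on which the flow has positive topological entropy.
\end{enumerate}
\end{cor}

\section{Two estimates on the nonlocal term}

We denote by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ the norm and the scalar product of $L^2$. Let $e^{t\cL}$ be the semigroup associated with the form $Q(f)=\int(|\nabla f|^2-r|f|^2)$, and let $K:=e^{\cL}$. The kernel of $e^{t\cL}$ is symmetric and satisfies
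\begin{equation}\label{eq:kernel}
0\leq e^{t\cL}(z,z')\leq e^{\bar rt}\,G_t(x-x')\,H_t(\theta,\theta'),
\end{equation}
where $G_t$ is the heat kernel of $\R^N$ and $H_t$ is the Neumann heat kernel of $\Theta$. The latter has mass $1$ and is bounded for $t\geq1/2$. The semigroup thus acts on bounded functions, and also on functions on $\Omega_\#$.

Testing the equation of $\varphi$ against $|f|^2/\varphi$ gives, for $f\in H^1$ with bounded support in $\Omega$ or in $\Omega_\#$,
\begin{equation}\label{eq:ground}
Q(f)+\lambda[r]\,\|f\|^2=\int\varphi^2|\nabla(f/\varphi)|^2\geq0.
\end{equation}
A classical consequence (see \cite{Dav}) is that, for weights $w>0$ with $|\nabla w|\leq Cw$ and $wf\in L^2$,
\begin{equation}\label{eq:DG}
\frac{\mathrm d}{\mathrm dt}\|w\,e^{t\cL}f\|^2\leq2\lambda[r]\,\|w\,e^{t\cL}f\|^2+2\big\||\nabla w|\,e^{t\cL}f\big\|^2.
\end{equation}

Integrating \eqref{eq:main} in $\theta$ gives $\partial_t\rho\leq\Delta_x\rho+\bar r\rho-\rho^2$. By comparison and by \eqref{eq:kernel},
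\begin{equation}\label{eq:universal}
\rho(t,x)\leq\bar r+1/t,\qquad u(t+1,x,\theta)\leq C\,(G_1*\rho(t))(x).
\end{equation}
Thus, for $t\geq2$, both $u$ and $\rho$ are bounded independently of $u_0$. We also recall that the parabolic Harnack inequality holds up to $\partial\Omega$, by reflection \cite[Section~3]{BR}. Its constants are invariant under integer translations in $x$.

Our first lemma shows that $u$ is a subsolution of a \emph{local} Fisher-KPP equation in discrete time. It needs neither \eqref{H2} nor a lower bound on $r$.

\begin{lem}\label{lem:discrete}
There is $c>0$ such that, for every solution and every $t\geq0$, the functions $v:=u(t+1)$ and $q(x):=\|v(x,\cdot)\|_{L^2(\Theta)}$ satisfy
\[v+cv^2\leq Ku(t),\qquad q(x)+cq(x)^2\leq\|(Ku(t))(x,\cdot)\|_{L^2(\Theta)}.\]
\end{lem}

\begin{proof}
Duhamel's formula reads
\[Ku(t)-v=\int_0^1e^{s\cL}(\rho u)(t+1-s)\de s.\]
We keep only $s\in[1/2,1]$. For any $\eta>0$ we have $\rho u\geq\eta u-\eta u\mathbf1_{\{\rho<\eta\}}$. Moreover, $e^{s\cL}u(t+1-s)\geq v$. Therefore
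\[\Big(1+\frac\eta2\Big)v\leq Ku(t)+\eta b,\qquad b:=\int_{1/2}^1e^{s\cL}\big(u\mathbf1_{\{\rho<\eta\}}\big)(t+1-s)\de s.\]
At every position, the integral of $u\mathbf1_{\{\rho<\eta\}}$ over $\Theta$ is at most $\eta$. By \eqref{eq:kernel}, the norms of $b(x,\cdot)$ in $L^1(\Theta)$ and $L^\infty(\Theta)$, hence in $L^2(\Theta)$, are at most $C\eta$. The first inequality at a point $z$ follows by choosing $\eta=v(z)/(4C)$. For the second one, take the $L^2(\Theta)$ norm and choose $\eta=q(x)/(4C)$.
\end{proof}

The second lemma goes in the opposite direction. It uses \eqref{H2} in the same way as \cite[Lemma~5.1]{BR}.

\begin{lem}\label{lem:local}
Assume \eqref{H2}. For all $\delta,R>0$, there are $C,T>0$ such that every solution satisfies
\[\rho(t,x)+\sup_\Theta u(t,x,\cdot)\leq\delta+Cu(t,x,\theta)\qquad\text{for }t\geq T,\ (x,\theta)\in\overline\Omega,\ |\theta|\leq R.\]
\end{lem}

\begin{proof}
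Suppose not. By \eqref{eq:universal} and periodicity, there are solutions $u_n$, times $t_n\to\infty$ and bounded points $(x_n,\theta_n)$ at which the left-hand side exceeds $\delta$, while $u_n(t_n,x_n,\theta_n)\to0$. By parabolic estimates, a subsequence of $u_n(t_n+\cdot)$ converges locally uniformly to a nonnegative solution $v$ of $\partial_tv=\cL v-\rho_\infty v$, with the Neumann condition and with $\rho_\infty$ bounded. As $v(0)$ vanishes somewhere, the strong maximum principle and the Hopf lemma give $v\equiv0$ for $t\leq0$.

Given $\eps>0$, choose $M$ such that $r\leq\eps$ for $|\theta|\geq M$, and set $m_n=\int_{|\theta|\leq M}u_n\de\theta$. Then
\[\partial_t\rho_n-\Delta_x\rho_n\leq\bar rm_n+\eps\rho_n-\rho_n^2\leq\bar rm_n+\eps^2-\eps\rho_n.\]
Hence, for $S>0$ and $t\geq S+2$,
\[\rho_n(t)\leq\eps+(\bar r+1)e^{-\eps S}+\bar r\int_0^SG_s*m_n(t-s)\de s.\]
Take $t=t_n$ or $t=t_n-1$, and let $n\to\infty$, then $S\to\infty$, then $\eps\to0$. We find that $\rho_n(t_n)$ and $\rho_n(t_n-1)$ tend to $0$ locally uniformly. By \eqref{eq:universal}, also $\sup_\Theta u_n(t_n,x_n,\cdot)\to0$. This is a contradiction.
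\end{proof}

\section{Extinction and the critical case (Theorem~\ref{thm:ext})}

We begin with the two easy cases.

\begin{proof}[Proof of Theorem~\ref{thm:ext} when $\Theta$ is bounded]
Here $\varphi$ lies between two positive constants. Thus $u\leq Ce^{\lambda[r]t}\varphi$, which gives $(ii)$. If $\lambda[r]\leq0$, then $K\varphi\leq\varphi$. By Lemma~\ref{lem:discrete}, the numbers $a_n=\sup u(n)/\varphi$ satisfy $a_{n+1}+c'a_{n+1}^2\leq a_n$ for some $c'>0$. Hence $a_n=O(1/n)$, and $(i)$ follows.
\end{proof}

In the rest of this section, $\Theta=\R^P$.

\begin{proof}[Proof of Theorem~\ref{thm:ext}, item $(ii)$]
Let $w(z)=e^{-\eps|z-z_0|}$. Using \eqref{eq:kernel}, then \eqref{eq:DG}, then \eqref{eq:kernel} and Minkowski's inequality, we get
\[u(t+2,z_0)\leq C\|w\,e^{t\cL}Ku_0\|\leq Ce^{(\lambda[r]+\eps^2)t}\|wKu_0\|\leq Ce^{(\lambda[r]+\eps^2)t}\int e^{-\eps|z-z_0|}u_0(z)\de z.\]
The last integral is bounded in $z_0=(x_0,\theta_0)$, and its integral over $\theta_0$ is bounded in $x_0$. Since $\eps>0$ is arbitrary, the result follows.
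\end{proof}

In the critical case, \eqref{H2} gives the following decay of the linear semigroup.

\begin{lem}\label{lem:bloch}
Assume \eqref{H2} and $\lambda[r]\leq0$. There is $C$ such that $\|e^{t\cL}\psi\|^2\leq Ct^{-N/2}$ whenever $\psi$ is the indicator function of a translate of $[0,1]^{N+P}$.
\end{lem}

\begin{proof}
Let $\xi\in[-\pi,\pi]^N$. Let $f$ be a complex $H^1_{loc}$ function, vanishing for large $|\theta|$, such that $f(x+h,\theta)=e^{i\xi\cdot h}f(x,\theta)$ for $h\in\Z^N$. Taking integrals over $\cC\times\R^P$, we claim that
\begin{equation}\label{eq:gap}
Q(f)\geq c|\xi|^2\|f\|^2.
\end{equation}

Fix $j\leq N$. If $g\in H^1(0,1)$ and $g(1)=e^{i\xi_j}g(0)$, then either $g$ vanishes somewhere or its argument varies by at least $|\xi_j|$. Since $\|g\|\leq\min|g|+\|g'\|$, in both cases
\[\int_0^1\big(|g'|^2-(|g|')^2\big)\geq\xi_j^2\min|g|^2\geq\xi_j^2\Big(\frac12\|g\|^2-\|g'\|^2\Big).\]
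We apply this on the lines parallel to the $x_j$-axis. The function $|f|$ is periodic, so $Q(|f|)\geq0$, and we obtain
\[Q(f)\geq Q(f)-Q(|f|)\geq\xi_j^2\Big(\frac12\|f\|^2-\|\nabla f\|^2\Big).\]
Choose $M$ such that $r\leq1/4$ for $|\theta|\geq M$. Then
\[\|\nabla f\|^2\leq Q(f)+\frac14\|f\|^2+\bar r\int_{|\theta|\leq M}|f|^2.\]
Identity \eqref{eq:ground} holds for $f$, and $\varphi$ lies between two positive constants on $\{|\theta|\leq M\}$. Since $\|g'\|\geq|\xi_j|\,\|g\|$ for $g$ as above, it follows that $\xi_j^2\int_{|\theta|\leq M}|f|^2\leq CQ(f)$. Combining these inequalities gives $\xi_j^2\|f\|^2\leq CQ(f)$, which proves \eqref{eq:gap}.

In the Floquet-Bloch decomposition \cite[Section~XIII.16]{RS}, the components of $\psi$ are the functions $\sum_he^{-i\xi\cdot h}\psi(x+h,\theta)$, which have norm $1$. By \eqref{eq:gap},
\[\|e^{t\cL}\psi\|^2\leq(2\pi)^{-N}\int e^{-2c|\xi|^2t}\de\xi\leq Ct^{-N/2}.\qedhere\]
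\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}, items $(i)$ and $(iii)$]
Fix $z_0=(x_0,\theta_0)$. No constant below depends on $z_0$. We treat two settings at once.
\begin{itemize}
\item For $(i)$, and for $(iii)$ with $N\leq6$, we work on $\Omega$. We set
\[f_n=u(n),\qquad q_n(x)=\|f_n(x,\cdot)\|_{L^2(\R^P)},\qquad D=N,\qquad \ell(z)=|x-x_0|.\]
\item For $(iii)$ with $P\leq6$, we work on $\Omega_\#$. We set
\[f_n(z)=\sup_{h\in\Z^N}u(n,x+h,\theta),\qquad q_n=f_n,\qquad D=P,\qquad\ell(z)=|\theta-\theta_0|.\]
\end{itemize}
In both settings, the functions $q_n$ are uniformly bounded, $K$ is a contraction of $L^2$, and Lemma~\ref{lem:discrete} gives
\begin{equation}\label{eq:rec}
f_{n+1}+cf_{n+1}^2\leq Kf_n.
\end{equation}

\paragraph{Step 1. A bound at large scales.}
For an integer $T\geq1$, let $w=(1+\ell^2/T)^{-D/2}$, so that $|\nabla w|\leq DT^{-1/2}w$. Let $E_n=\|wf_n\|^2=\int q_n^2w^2$, where the last integral is taken in the variables of $q_n$. In these variables, $\int w^2=CT^{D/2}$. We square the second inequality of Lemma~\ref{lem:discrete} in the first setting, and \eqref{eq:rec} in the second one. Together with \eqref{eq:DG}, this yields
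\[E_{n+1}+2c\int q_{n+1}^3w^2\leq e^{C/T}E_n.\]
By H\"older's inequality, the integral is at least $c'T^{-D/4}E_{n+1}^{3/2}$. Taking the supremum in $z_0$ and the upper limit in $n$, we obtain
\begin{equation}\label{eq:energy}
\limsup_{n\to\infty}\ \sup_{z_0}E_n\leq CT^{D/2-2}.
\end{equation}

\paragraph{Step 2. A damped dual problem.}
Let $\psi$ be the indicator function of the unit cube centred at $z_0$. For $\eta\in(0,1)$, let $M$ be the multiplication by $(1+\eta\psi)^{-1}$, and set $g_j=(KM)^j\psi\geq0$. Since $cv^2\geq\eta\psi v-\eta^2\psi/(4c)$, inequality \eqref{eq:rec} implies $f_{n+1}\leq MKf_n+C\eta^2M\psi$. By iteration,
\[\langle f_n,\psi\rangle\leq\langle f_{n-T},g_T\rangle+C\eta^2\langle\psi,S\rangle,\qquad S:=\sum_{j=0}^{T-1}Mg_j.\]
We have $(1+\eta\psi)S=\sum_{j<T}g_j\leq\psi+KS$. Multiplying by $S$ and integrating gives $\eta\int\psi S^2\leq\int\psi S$, whence $\langle\psi,S\rangle\leq1/\eta$. Therefore
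\begin{equation}\label{eq:dual}
\langle f_n,\psi\rangle\leq E_{n-T}^{1/2}\,\|g_T/w\|+C\eta.
\end{equation}
Furthermore, the symmetry of $K$ gives $\frac12\|g_j\|^2\leq\langle g_j,Mg_j\rangle=\langle\psi,Mg_{2j}\rangle$. Since the bound on $\langle\psi,S\rangle$ holds for all $T$,
\begin{equation}\label{eq:sum}
\sum_{j\geq0}\|g_j\|^2\leq2/\eta.
\end{equation}

\paragraph{Step 3. Moments of $g_T$.}
Let $\mu_k(j)=\|(1+\ell)^kg_j\|^2$. The sequence $\mu_0$ is nonincreasing, so \eqref{eq:sum} gives $\mu_0(T)\leq2/(\eta T)$. For $k\geq1$, \eqref{eq:DG} gives
\[\mu_k(j+1)\leq\mu_k(j)+C_k\,\mu_{k-1}(j).\]
By \eqref{eq:sum}, $\mu_1$ is bounded. By induction, $\mu_k(T)\leq C_{k,\eta}T^{k-1}$. Now fix $k=D+1$. We have
\[\|g_T/w^k\|^2\leq C\big(\mu_0(T)+T^{-Dk}\mu_{Dk}(T)\big)\leq C_\eta/T,\]
and H\"older's inequality gives $T\|g_T/w\|^2\leq C_\eta(T\|g_T\|^2)^{1-1/k}$. We insert this and \eqref{eq:energy} in \eqref{eq:dual}. For each $T$, there is $n_T$ such that, for all $n\geq n_T$ and all $z_0$,
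\begin{equation}\label{eq:final}
\langle f_n,\psi\rangle\leq C\eta+C_\eta\Big[T^{D/2-3}\big(T\|g_T\|^2\big)^{1-1/k}\Big]^{1/2}.
\end{equation}

\paragraph{Step 4. Conclusion.}
In case $(i)$, we use $g_T\leq K^T\psi$ and Lemma~\ref{lem:bloch}. The bracket in \eqref{eq:final} is at most $CT^{-2+(N/2-1)/k}\leq C/T$, and we take $T$ large.

In case $(iii)$, we have $T^{D/2-3}\leq1$. Given a large integer $T_1$, \eqref{eq:sum} provides for each $z_0$ some $T\in\{1,\dots,T_1\}$ with $T\|g_T\|^2\leq2/(\eta\log T_1)$. We use \eqref{eq:final} with this $T$, for $n\geq\max\{n_1,\dots,n_{T_1}\}$.

In both cases $\limsup_n\sup_{z_0}\langle f_n,\psi\rangle\leq C\eta$, and $\eta$ is arbitrary. By \eqref{eq:kernel}, $\|f_{n+1}\|_\infty\leq C\sup_{z_0}\langle f_n,\psi\rangle$. Hence $\|u(t)\|_\infty\to0$. Under \eqref{H2}, Lemma~\ref{lem:local} then gives $\|\rho(t)\|_\infty\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}, item $(iv)$]
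By item $(ii)$, it is enough to find an example with $\lambda[r]\leq0$. We may also assume $N=P=7$. Indeed, $r$ and $u$ can be taken constant in additional space variables. For additional phenotype variables, we take a Gaussian $g$ of integral $1$ in these variables and replace $r,u,\varphi$ by $r-\Delta g/g$, $ug$, $\varphi g$.

\paragraph{Step 1. A Dirichlet problem in a tube.}
Set $s=(x+\theta)/2$ and $y=x-\theta$, so that $\Delta=\frac12\Delta_s+2\Delta_y$. Write $\langle s\rangle=(1+|s|^2)^{1/2}$. In the tube $\cT=\{|y|_\infty<1/4\}$, the functions $\psi_a=\langle s\rangle^{-a}\prod_i\cos(2\pi y_i)$ satisfy
\[-\frac{\Delta\psi_a}{\psi_a}=V_a:=56\pi^2+\frac{a(5-a)}{2\langle s\rangle^2}+\frac{a(a+2)}{2\langle s\rangle^4}.\]
We extend them by $0$ outside $\cT$. Let $r_*=V_{9/4}$, $\psi=\psi_{9/4}$ and $\underline\psi=\psi-\frac12\psi_{5/2}$. Then $\psi/2\leq\underline\psi\leq\psi$ and, in $\cT$,
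\[(\Delta+r_*)\psi=0,\qquad(\Delta+r_*)\underline\psi=\tfrac12(V_{5/2}-V_{9/4})\psi_{5/2}\geq\tfrac1{64}\langle s\rangle^{-9/4}\psi.\]
Since $\rho[\psi]\leq C\langle s\rangle^{-9/4}$ in $\cT$, we can fix $\eps>0$ such that
\begin{equation}\label{eq:tube}
(\Delta+r_*-\eps\rho[\psi])\,\underline\psi\geq0\qquad\text{in }\cT.
\end{equation}

\paragraph{Step 2. The landscape.}
For $n\geq2$, let $x_n=(4^n,0,\dots,0)$, $z_n=(x_n,x_n)$ and $\cT_n=\cT\cap\{|\theta|<n\}$. The sets $\cT_n+z_n+(h,0)$, $h\in\Z^7$, have disjoint closures and lie inside the slab $S_n=\{4^n/2\leq\theta_1<2\cdot4^n\}$. On each of them, we let $r$ be the corresponding translate of $r_*$. We set $r=-\Lambda_n$ on the rest of $S_n$, and $r=0$ outside the slabs.

We claim that, for some $\Lambda_n\geq n$, the integral of $|\nabla f|^2-rf^2$ over $S_n/\Z^7$ is nonnegative for all $f\in H^1(S_n/\Z^7)$. If not, let $\Lambda_n\to\infty$ and take counterexamples with unit norm in $L^2(\cT_n+z_n)$. They are bounded in $H^1$. After translation, a weak limit is a function $f\in H^1_0(\cT_n)\setminus\{0\}$ such that
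\[\int_\cT\psi^2|\nabla(f/\psi)|^2\leq\int_\cT\big(|\nabla f|^2-r_*f^2\big)\leq0.\]
Then $f$ is a multiple of $\psi$, which is impossible because $f$ has bounded support.

With this choice of $\Lambda_n$, condition \eqref{H1} holds and $Q\geq0$ on $\Omega_\#$. The Dirichlet principal eigenvalues in $\T^7\times\{|\theta|<R\}$ are thus nonpositive, and $\lambda[r]\leq0$.

\paragraph{Step 3. The solution.}
Let $\zeta_n(\theta)\in[0,1]$ be continuous, equal to $1$ for $|\theta|\leq n-1$ and to $0$ for $|\theta|\geq n$. We take
\[u_0=\eps\sum_{n\geq2}(\zeta_n\psi)(\cdot-z_n).\]
For each $R$, we have $u_0(\cdot+z_n)=\eps\psi$ on $\{|x|\leq R\}\times\R^7$ when $n$ is large. Moreover, $r(\cdot+z_n)$ tends to $r_*$ in $\cT$, and to $-\infty$ outside the integer translates of $\overline\cT$.

A Brownian bridge which leaves $\cT$ almost surely spends a positive time outside these translates. By the Feynman-Kac formula, for $z'\in\cT$, the kernel $e^{t\cL}(z+z_n,z'+z_n)$ therefore tends to the Dirichlet kernel of $\Delta+r_*$ in $\cT$, which preserves $\psi$. We now use $u(t)\leq e^{t\cL}u_0$. We apply dominated convergence to the contribution of $|x'|\leq R$, bound the rest by \eqref{eq:kernel}, and let $R\to\infty$. This gives
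\[\limsup_{n\to\infty}\rho(t,x+x_n)\leq\eps\rho[\psi](x)\qquad\text{for all }t>0,\ x\in\R^7.\]
Finally, we write the Feynman-Kac formula for $u$, with potential $r-\rho$, and keep only the paths $Z$ which stay in $\cT$. By Fatou's lemma and \eqref{eq:tube},
\[\liminf_{n\to\infty}u(t,z+z_n)\geq\mathbb E_z\Big[\mathbf1_{\{Z([0,t])\subset\cT\}}\,e^{\int_0^t(r_*-\eps\rho[\psi])(Z_\tau)\de\tau}\,\eps\psi(Z_t)\Big]\geq\eps\underline\psi(z).\]
Hence $\|u(t)\|_\infty\geq\eps/2$ and $\|\rho(t)\|_\infty\geq\eps\rho[\underline\psi](0)>0$ for all $t>0$.
\end{proof}

\section{Persistence and invasion (Theorem~\ref{thm:inv})}

In this section, $\lambda[r]>0$. Fix a closed ball $O\subset\Theta$, and set $\psi=\mathbf1_{\cC\times O}$ and $g(t)=e^{t\cL}\psi$. For integers $n\geq1$ and for $h\in\Z^N$, let
\[a(n,h):=\min_{(\cC+h)\times O}g(n)>0.\]
Periodicity and comparison give
\begin{equation}\label{eq:supermult}
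a(n+n',h+h')\geq a(n,h)\,a(n',h').
\end{equation}
We first describe $\cW$ in terms of these numbers. This avoids any compactness in $\theta$.

\begin{lem}\label{lem:W}
The set $\cW$ is a neighbourhood of $0$, and it is the closed convex hull of the set $\{h/n:a(n,h)>1\}$.
\end{lem}

\begin{proof}
Let $k$ and $\phi$ be as in the definition of $k(p)$. Then $g(t)\leq Ce^{kt}\phi$, so $a(n,h)^j\leq a(jn,jh)\leq Ce^{j(nk-p\cdot h)}$ for all $j\geq1$. Consequently,
\[\log a(n,h)\leq nk(p)-p\cdot h.\]
Thus $\cW$ contains the hull. Taking $n=1$ and $|h|=1$, we also get $k(p)\geq|p|_\infty-C$. Together with $k(p)\geq\lambda[r]>0$, this gives $k(p)\geq c|p|$. Hence $0\in\operatorname{int}\cW$.

Suppose that some $\xi\in\cW$ lies outside the hull. There are $e\neq0$ and $c<\xi\cdot e$ such that $h\cdot e\leq cn$ whenever $a(n,h)>1$. By \eqref{eq:supermult}, no finite sum of vectors of the form
\[\big(\log a(n,h),\ h\cdot e-cn\big)\in\R^2\]
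belongs to $(0,\infty)^2$. By rational approximation, no convex combination does either. By separation, there are $\alpha,\mu\geq0$, not both zero, such that $\alpha\log a(n,h)+\mu(h\cdot e-cn)\leq0$ for all $n,h$. As $h$ is arbitrary, $\alpha\neq0$, and we take $\alpha=1$. With $p=\mu e$, this reads
\[e^{p\cdot h}a(n,h)\leq e^{c\mu n}.\]

Let $(x,\theta)$ stay in a compact subset of $\overline\Omega$. For $t\geq1$, the Harnack inequality gives $g(t,x+h,\theta)\leq Ca(\lfloor t\rfloor+2,h)$. We use this for $|h|\leq C'(1+t)$, with $C'$ large. We use \eqref{eq:kernel} for the other $h$, and for $t\leq1$. This yields
\[\sum_he^{p\cdot h}g(t,x+h,\theta)\leq C(1+t)^Ne^{c\mu t}.\]
Thus, for $k>c\mu$, the positive function
\[\phi(x,\theta):=\sum_he^{p\cdot h}\int_0^\infty e^{-kt}g(t,x+h,\theta)\de t\]
is locally bounded. It solves $(k-\cL)\phi=\sum_he^{p\cdot h}\psi(x+h,\theta)\geq0$ with the Neumann condition, and $e^{p\cdot x}\phi$ is periodic. Hence $0<k(p)\leq c\mu$. So $\mu>0$ and $k(p)<\xi\cdot p$, which contradicts $\xi\in\cW$.
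\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
For $l\in\Z^N$, set $m(t,l)=\min_{(\cC+l)\times O}u(t)$.

\paragraph{Step 1. Growth from one cell to another.}
Assume that $a(n,h)>1$. We show that there are $\gamma>1$ and $\eta,T>0$, independent of the solution, such that
\begin{equation}\label{eq:step}
m(t+n,l+h)\geq\gamma\min\{m(t,l),\eta\}\qquad\text{for all }t\geq T,\ l\in\Z^N.
\end{equation}
If $\Theta$ is bounded, let $g_R=g$. Otherwise, let $g_R$ be the analogue of $g$ in $\{|\theta|<R\}$ with the Dirichlet condition; then $g_R(n)$ increases to $g(n)$ locally uniformly as $R\to\infty$. Choose $R$ large and $\delta$ small, so that
\[\gamma:=e^{-2\delta n}\min_{(\cC+h)\times O}g_R(n)>1.\]
By Lemma~\ref{lem:local}, $u$ is a supersolution of the local equation $\partial_tv=\cL v-\delta v-Cv^2$ for $t\geq T$ and $|\theta|<R$. If $0<\eta'\leq\eta:=\delta e^{-\bar rn}/C$, the function $\eta'e^{-2\delta s}g_R(s,x-l,\theta)$ is a subsolution for $s\in[0,n]$. Comparing them gives \eqref{eq:step}.

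\paragraph{Step 2. Lower bound inside $\cW$.}
Let $E\subset\operatorname{int}\cW$ be compact. By Lemma~\ref{lem:W}, $E$ lies in the interior of the convex hull of finitely many points $h_i/n_i$ with $a(n_i,h_i)>1$. In particular, $0$ is a rational convex combination of such points, so $a(n_0,0)>1$ for some $n_0$, by \eqref{eq:supermult}. Let $\gamma_0,\eta_0$ be the constants in \eqref{eq:step} for $(n_0,0)$. They depend neither on $E$ nor on $u$.

Iterating \eqref{eq:step}, we find $T,\eta_1>0$ such that $m(T+\sum j_in_i,\sum j_ih_i)\geq\eta_1$ for all integers $j_i\geq0$. Fix an integer $j\geq1$. If $t$ is large and $\cC+l$ meets $tE$, we can write
\[(t-jn_0-T-1,\ l)=\sum s_i\,(n_i,h_i),\qquad s_i\geq0.\]
We take $j_i=\lfloor s_i\rfloor$. The rounding errors are bounded, so the Harnack inequality gives $m(t-jn_0,l)\geq\eta_2$, with $\eta_2>0$ independent of $j$, $t$ and $l$. Applying \eqref{eq:step} $j$ times with $(n_0,0)$, we get $m(t,l)\geq\min\{\gamma_0^j\eta_2,\eta_0\}$. For $j$ large, this is $\eta_0$.

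The bound on $\rho$ follows, with $\delta_*=\eta_0|O|$. The bound on $u$ then follows from Lemma~\ref{lem:local} with $\delta=\delta_*/2$.

\paragraph{Step 3. Upper bound outside $\cW$.}
Let $u_0$ have compact support, and fix $\theta_0\in\Theta$. By Lemma~\ref{lem:local}, it suffices to show that $u(t,x,\theta_0)\to0$ uniformly for $x\in tE$. By \eqref{eq:kernel}, this holds for $|x|\geq Ct$, so we may assume that $E$ is compact. For $\xi\in E$, there are $p$, and $k,\phi$ as in the definition of $k(p)$, with $k<p\cdot\xi$. By comparison, $u\leq Ce^{kt}\phi$. Hence $u(t,x,\theta_0)\leq Ce^{kt-p\cdot x}$, which tends to $0$ uniformly for $x/t$ near $\xi$. We conclude by covering $E$ with finitely many such neighbourhoods.
\end{proof}

\section{Long-time behaviour of a persistent population (Theorem~\ref{thm:dyn})}

We shall build a landscape with finitely many almost isolated niches. The sizes of the populations in these niches approximately solve a Lotka-Volterra system with mutations. The shapes of the niches let us choose the competition matrix, and a suitable matrix produces the field $F$.

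\subsection{An invariant manifold lemma}

The following lemma comes from the classical Lyapunov-Perron method, see \cite{Hen}. We include its proof because we need the constants to be absolute.

\begin{lem}\label{lem:manifold}
There are absolute constants $\beta_0,C>0$ with the following property. Let $e^{\tau B}$ be a strongly continuous semigroup on a Banach space $Z$, and let $J$ be a bounded operator, such that
\[\|e^{\tau B}\|_{Z\to Z}\leq e^{-\tau},\qquad\int_0^\infty e^{\tau/2}\|e^{\tau B}J\|_{Z\to Z}\de\tau\leq4.\]
Let $f,g$ have $C^2$ norm at most $\beta\leq\beta_0$ on $\R^d\times\{|W|\leq1\}$, where $|W|$ is the norm in $Z$. Consider mild solutions of
\begin{equation}\label{eq:normal}
\dot y=f(y,W),\qquad\dot W=BW+Jg(y,W).
\end{equation}
Then there is $h:\R^d\to Z$, with $\|h\|_{C^1}\leq C\beta$, whose graph is invariant. Every solution with $|W(0)|\leq1/2$ is global, with $|W|<1$, and there is a solution $(\bar y,h(\bar y))$ such that
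\[|y(\tau)-\bar y(\tau)|+|W(\tau)-h(\bar y(\tau))|\leq2e^{-\tau/2}\,|W(0)-h(y(0))|\qquad\text{for }\tau\geq0.\]
The phase $\bar y(0)$ depends continuously on $(y(0),W(0))$.
\end{lem}

\begin{proof}
Consider continuous paths $\pi=(y,W)$ on $(-\infty,0]$ with $|W|\leq1$, and the norms $\|\pi\|_\alpha=\sup e^{\alpha\tau}(|y|+|W|)$ for $\alpha\in\{1/4,1/2\}$. The map
\[\pi\longmapsto\Big(y_0+\int_0^\tau f(\pi(s))\de s,\ \int_{-\infty}^\tau e^{(\tau-s)B}Jg(\pi(s))\de s\Big)\]
is $C\beta$-Lipschitz for both norms. Let $\pi_{y_0}$ be its fixed point, and let $h(y_0)$ be the corresponding $W(0)$. Then $|h|\leq4\beta$, the map $y_0\mapsto\pi_{y_0}$ is $2$-Lipschitz for $\|\cdot\|_{1/4}$, and $h$ is $C\beta$-Lipschitz. Uniqueness of the fixed point gives the invariance of the graph.

Let $\pi'k$ solve the fixed point equation linearised in the direction $k\in\R^d$. By Taylor's formula, $R=\pi_{y_0+k}-\pi_{y_0}-\pi'k$ satisfies
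\[\|R\|_{1/2}\leq C\beta\|R\|_{1/2}+C\beta\|\pi_{y_0+k}-\pi_{y_0}\|_{1/4}^2.\]
Thus $\|R\|_{1/2}\leq C|k|^2$ uniformly in $y_0$, and $h$ is $C^1$.

If $|W(0)|\leq1/2$, then $|W(\tau)|\leq1/2+4\beta<1$, so the solution is global. For $S>0$, let $(y^S,h(y^S))$ be the solution on the graph with $y^S(S)=y(S)$. Set
\[D=\sup_{[0,S]}e^{\tau/2}\big(|y-y^S|+|W-h(y^S)|\big).\]
Integrating the first equation backward from $S$ and the second one forward from $0$, we get $D\leq|W(0)-h(y(0))|+C\beta D$. Hence $D\leq2|W(0)-h(y(0))|$. The vector field on the graph is $\frac14$-Lipschitz, so $|y^{S'}(0)-y^S(0)|\leq Ce^{-S/4}$ for $S'>S$. Therefore $y^S(0)$ converges as $S\to\infty$, uniformly with respect to the initial datum. Its limit is the required phase.
\end{proof}

\subsection{A Lotka-Volterra system with a source}\label{ss:ode}

Choose closed balls $\cB_1,\cB_2,\cB_3\subset(0,\infty)^d$, concentric with $\cB$, with increasing radii slightly larger than that of $\cB$. Decreasing $\delta$, we may assume that $\delta<\operatorname{dist}(0,\cB_3)$ and that the outward component of $F$ is less than $-\delta$ on $\partial\cB$ and on $\partial\cB_2$.

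Let $c_0>0$. The functions $y\mapsto(1+c\cdot y)^{-1}$, with $c\in[0,c_0]^d$, span a dense subspace of $C^1(\cB_3)$. Indeed, their closed span contains their derivatives in $c$ at $c=0$, hence all monomials. We can thus find $c_1,\dots,c_m\in[0,c_0]^d$ and real numbers $a_{kj}$ such that
\[y_k\sum_{j=1}^ma_{kj}\,q_j^*(y),\qquad\text{where }q_j^*(y):=\frac1{1+c_j\cdot y},\]
is as close as we wish to $F_k$ in $C^1(\cB_3)$, for each $k$. We may assume that $m\geq d$ and that $c_k\cdot y=c_0y_k$ for $k\leq d$.

Take $\bar a\geq\max a_{kj}$ and $\alpha,\kappa>0$, and consider the system
\begin{equation}\label{eq:network}
\begin{aligned}
\dot s&=s(1-s),&\dot q_j&=s-q_j(1+c_j\cdot y),\\
\dot p&=p\Big(1-p-\alpha\sum_jq_j\Big),\qquad&\dot y_k&=\kappa y_k\Big(\frac{\bar a}\alpha(1-p)-\sum_j(\bar a-a_{kj})q_j\Big).
\end{aligned}
\end{equation}
The source $s$ feeds the sinks $q_j$. The species $p$ makes all the interactions competitive, although the $a_{kj}$ have both signs. Writing $b=(b_0,\dots,b_n)=(s,q,p,y)$, the system has the form
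\begin{equation}\label{eq:LV}
\dot b_i=b_i\Big(\mu_i-\sum_{j=0}^nA_{ij}b_j\Big)+\mathbf1_{\{1\leq i\leq m\}}\,b_0,\qquad A_{ij}\geq0,
\end{equation}
and $(Ab)_k=c_0y_k$ for $1\leq k\leq d$.

Let $p^*=1-\alpha\sum_jq_j^*$. For $\ell>0$, we define coordinates $(y,\xi)$, with $\xi\in\R^{m+2}$, by
\[s=1+\ell^2\xi_0,\qquad q_j=q_j^*(y)+\ell\xi_j,\qquad p=p^*(y)+\ell\xi_{m+1}.\]
Then \eqref{eq:network} becomes
\begin{align*}
\dot y_k&=\kappa y_k\Big(\sum_ja_{kj}q_j^*(y)-\ell\frac{\bar a}\alpha\xi_{m+1}-\ell\sum_j(\bar a-a_{kj})\xi_j\Big),\\
\dot\xi_0&=-\xi_0-\ell^2\xi_0^2,\\
\dot\xi_j&=-\xi_j+\ell\xi_0-(c_j\cdot y)\xi_j-\ell^{-1}\nabla q_j^*\cdot\dot y,\\
\dot\xi_{m+1}&=-\xi_{m+1}+(1-p)\xi_{m+1}-\alpha p\sum_j\xi_j-\ell^{-1}\nabla p^*\cdot\dot y,
\end{align*}
where $j$ runs from $1$ to $m$. We write this as $\dot y=f_0$, $\dot\xi=-\xi+g_0$, and use the maximum norm for $\xi$. The terms $(c_j\cdot y)\xi_j$ are then $O(c_0)$ in $C^2$, independently of $m$. We choose $c_0$ small, then the $c_j$ and $a_{kj}$, then $\alpha$, $\ell$ and $\kappa$ small, in this order. In this way, on $\cB_3\times\{|\xi|\leq1\}$,
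\begin{equation}\label{eq:small}
\|f_0/\kappa-F\|_{C^1}\quad\text{and}\quad\|(f_0,g_0)\|_{C^2}\quad\text{are as small as we wish.}
\end{equation}
Moreover, the point $b^*(y)$ with coordinates $(y,0)$ has positive components. The smallness needed in \eqref{eq:small} will depend only on $\delta$, $\beta_0$ and the balls. From now on, \eqref{eq:LV} is fixed.

\subsection{Construction of the landscape}\label{ss:landscape}

\paragraph{The niches.}
Let $\widehat D$ be a ball whose closure lies in $(0,1)^N\times\Theta$. Choose points $z_i=(x^*,\theta_i)$, $0\leq i\leq n$, with the same position $x^*$, and $R>0$, such that the closed balls $\overline B(z_i,2R)$ are disjoint and lie in $\widehat D$. For $i\geq1$, set
\[D_i=B(z_i,R),\qquad E_i=B(z_i,2R)\setminus\overline{D_i}.\]
Set also
\[D_0=\widehat D\setminus\bigcup_{i\geq1}\overline B(z_i,2R),\qquad E_0=\Omega_\#\setminus\overline{\widehat D}.\]
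All these sets are connected, because $N+P\geq2$. The niche $D_0$ of the source surrounds the other niches.

For $i\geq1$, let $\chi_i$ be the continuous function which equals $1$ in $D_i$, is harmonic in $E_i$ and vanishes outside $B(z_i,2R)$. Let $\chi_0=1-\sum_{i\geq1}\chi_i$ and $\Gamma_{ij}=\int\nabla\chi_i\cdot\nabla\chi_j$. With $\Gamma:=\Gamma_{11}>0$, we have $\Gamma_{i0}=-\Gamma$ for $i\geq1$, and $\Gamma_{ij}=0$ for distinct $i,j\geq1$.

Given $\sigma>0$, put $\sigma_i=\sigma\Gamma$ for $1\leq i\leq m$, and $\sigma_i=1$ for the other indices. Then
\begin{equation}\label{eq:mutation}
-\sigma\sum_j\Gamma_{ij}\frac{\sigma_j}{\sigma_i}\,b_j=\mathbf1_{\{1\leq i\leq m\}}\,b_0+O(\sigma|b|).
\end{equation}

\paragraph{The competition matrix.}
We call \emph{profile} on $D_i$ a smooth function which is positive in $D_i$, vanishes outside $D_i$, and is a constant multiple of $\exp(-1/\operatorname{dist}(\cdot,\partial D_i))$ in $D_i$ near $\partial D_i$. A profile $\phi$ is subharmonic near $\partial D_i$, so $\Delta\phi\geq-C\phi$. Adding a small multiple of a profile to a nonnegative function of $C_c^\infty(D_i)$ gives a profile. Hence profiles are dense among the nonnegative functions of $L^3(D_i)$.

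Fix disjoint balls $U_0,\dots,U_n\subset B(x^*,R/2)\subset\R^N$ with the same volume $|U|$.

\begin{lem}\label{lem:matrix}
Given $\sigma>0$, there are $\Lambda>0$ and profiles $\phi_i$ on $D_i$, with $\|\phi_i\|=1$, such that both
\[\Lambda\sigma_j\int\rho[\phi_j]\,\phi_i^2\de z\qquad\text{and}\qquad\frac{\Lambda\sigma_j}{|U|}\int_{U_i}\rho[\phi_j]\de x\]
are as close as we wish to $A_{ij}$, for all $i,j$.
\end{lem}

\begin{proof}
We may assume that all the numbers $A'_{ij}:=A_{ij}/\sigma_j$ are positive. For $i\neq j$, let $\Theta_{ij}=B(\theta_j,R/2)$. Let $\Theta_{jj}$ be the ball centred at $\theta_j$ of volume $|U|(A'_{jj}/\Lambda)^2$. For large $\Lambda$, the function
\[\widetilde\phi_j=\sum_i\frac{A'_{ij}}{\Lambda|\Theta_{ij}|}\,\mathbf1_{U_i\times\Theta_{ij}}\]
is supported in $D_j$. It satisfies $\Lambda\rho[\widetilde\phi_j]=A'_{ij}$ on $U_i$, and $\int_{U_i\times\Theta}\widetilde\phi_j^2=\delta_{ij}+O(\Lambda^{-2})$. So the functions $\widetilde\phi_j$ satisfy the required relations up to $O(\Lambda^{-2})$. We fix $\Lambda$ large, approximate them in $L^3$ by profiles, and normalise.
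\end{proof}

\paragraph{The linear operator.}
Let $\omega=1$ if $\Theta$ is bounded, and $\omega=e^{-|\theta|^2/2}$ otherwise. Let $\zeta\in C_c^\infty(\widehat D)$, with $0\leq\zeta\leq1$, be equal to $1$ near the balls $\overline B(z_i,2R)$, $i\geq1$. For $\eta\in(0,1)$, we define on $\Omega_\#$
\[\Phi=\sum_{i=0}^n\phi_i+\eta\zeta+\eta^5(1-\zeta)\omega,\qquad r_\eta=-\frac{\Delta\Phi}\Phi,\qquad\cL_\eta=\Delta+r_\eta.\]
The term $\eta\zeta$ lets mutants pass between the niches of one cell. The last term makes the exchanges between different cells much weaker.

From now on, constants are independent of $\eta$. The support of $\nabla\zeta$ is a compact subset of $D_0$, so $\Delta\Phi\geq-C\Phi$. In $E_0$, $r_\eta$ equals $0$ if $\Theta$ is bounded, and $P-|\theta|^2$ otherwise. In both cases, $r_\eta$ is smooth and
\begin{equation}\label{eq:upper}
r_\eta\leq C-|\theta|^2.
\end{equation}
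The form of $-\cL_\eta$ on $L^2(\Omega_\#)$ is
\[Q_\eta(f)=\int\Phi^2|\nabla(f/\Phi)|^2=\int|\nabla f-f\nabla\log\Phi|^2.\]
Its domain $\mathcal H=\{f\in H^1:|\theta|f\in L^2\}$ embeds compactly in $L^2$. By \eqref{eq:upper}, $\|f\|_{\mathcal H}^2\leq Q_\eta(f)+C\|f\|^2$.

\begin{lem}\label{lem:spectrum}
There is $\gamma>0$ such that, for small $\eta$, the operator $\cL_\eta$ has a spectral projector $\Pi$ of rank $n+1$ with
\[\|\Pi\|_{L^2\to X}\leq C,\qquad\|e^{t\cL_\eta}(1-\Pi)\|_{X\to X}\leq Ce^{-\gamma t},\qquad\|(1-\Pi)\phi_i\|_X\leq C\eta.\]
The range of $\Pi$ has an orthonormal basis $e_0,\dots,e_n$ such that, as $\eta\to0$,
\[e_i\to\phi_i\ \text{ in }X,\qquad\eta^{-2}Q_\eta(e_i,e_j)\to\Gamma_{ij}.\]
\end{lem}

\begin{proof}
We first identify the limit of the forms $Q_\eta$.

\paragraph{Step 1. Compactness.}
Suppose that $\|f_\eta\|^2+Q_\eta(f_\eta)$ is bounded along a sequence $\eta\to0$. A subsequence converges weakly in $\mathcal H$ and strongly in $L^2$ to some $f$. In $D_i$, $\nabla\log\Phi\to\nabla\log\phi_i$ locally uniformly. By lower semicontinuity,
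\[\sum_{i\geq0}\int_{D_i}|\nabla f-f\nabla\log\phi_i|^2+\sum_{i\geq1}\int_{E_i}|\nabla f|^2+\int_{E_0}|\nabla f-f\nabla\log\omega|^2\leq\liminf Q_\eta(f_\eta).\]
In particular, $f\nabla\log\phi_i\in L^2(D_i)$. Near $\partial D_i$ we have $|\nabla\log\phi_i|=\operatorname{dist}(\cdot,\partial D_i)^{-2}$, so $f$ has zero trace on every $\partial D_i$.

Suppose in addition that $Q_\eta(f_\eta)\to0$. Then $f$ is a multiple of $\phi_i$ in $D_i$, a constant in $E_i$ for $i\geq1$, and a multiple of $\omega$ in $E_0$. The traces force $f=0$ in all the sets $E_i$. Hence $f\in\operatorname{span}(\phi_0,\dots,\phi_n)$.

\paragraph{Step 2. The spectral gap.}
We apply Step 1 to the first $n+2$ orthonormal eigenfunctions of $-\cL_\eta$. Their limits cannot all lie in a space of dimension $n+1$. So the $(n+2)$-th eigenvalue is at least some $\gamma>0$ for small $\eta$.

The functions $f_i=\Phi\chi_i$ satisfy $\|f_i-\phi_i\|_X\leq C\eta$. Since $\Phi=\eta$ in $E_1,\dots,E_n$, they also satisfy $Q_\eta(f_i,f_j)=\eta^2\Gamma_{ij}$. The first $n+1$ eigenvalues thus lie in $[0,C\eta^2]$. Let $\Pi$ be the corresponding projector.

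By \eqref{eq:upper}, $e^{t\cL_\eta}$ is dominated by the semigroup of $\Delta+C-|\theta|^2$. Hence $\|e^{t\cL_\eta}\|_{X\to X}\leq C$ for $t\leq1$, and $\|e^{\cL_\eta}\|_{L^2\to X}\leq C$. For $\Theta=\R^P$, the last bound follows from Mehler's formula, which bounds the kernel by $Ce^{-c(|\theta|^2+|\theta'|^2)}$. Together with the gap in $L^2$, this gives the first two estimates of the lemma.

Let $\widetilde\chi_i$ be a smooth function equal to $\chi_i$ outside $E_1\cup\dots\cup E_n$. Then $\cL_\eta(\Phi\widetilde\chi_i)=\eta\Delta\widetilde\chi_i$, so
\[(1-\Pi)(\Phi\widetilde\chi_i)=-\eta\int_0^\infty e^{t\cL_\eta}(1-\Pi)\Delta\widetilde\chi_i\de t=O(\eta)\quad\text{in }X.\]
As $\|\Phi\widetilde\chi_i-\phi_i\|_X\leq C\eta$, the third estimate follows. In particular, $\Pi f_i\to\phi_i$ in $X$.

\paragraph{Step 3. The mutation coefficients.}
Let $g_i=\eta^{-1}(1-\Pi)f_i$. Then $\gamma\|g_i\|^2\leq Q_\eta(g_i)\leq\Gamma_{ii}$, and
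\[Q_\eta(g_i)=\eta^{-1}Q_\eta(f_i,g_i)=\sum_{j\geq1}\int_{E_j}\nabla\chi_i\cdot\nabla g_i.\]
By Step 1, every weak limit of $g_i$ has zero trace on $\partial E_j$. Since $\chi_i$ is harmonic in $E_j$, we obtain $Q_\eta(g_i)\to0$. Therefore
\[\eta^{-2}Q_\eta(\Pi f_i,\Pi f_j)=\Gamma_{ij}-Q_\eta(g_i,g_j)\to\Gamma_{ij}.\]
The Gram matrix of the functions $\Pi f_i$ tends to the identity. We obtain the $e_i$ by orthonormalising them.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
Choose $V\in C_c^\infty(\bigcup_iD_i)$ such that $\int V\phi_i^2=\mu_i$ for all $i$. We set
\[\eps=\eta^2/\sigma,\qquad r=r_\eta+\eps V,\qquad\kappa_*=\kappa\eps,\qquad a_*=\frac1{\eps c_0|U|}.\]
This landscape is smooth and satisfies \eqref{H1} and \eqref{H2}.

\paragraph{Step 1. Reduction.}
For periodic solutions, write $u(t)=\eps v(\tau)$ with $\tau=\eps t$. Then \eqref{eq:main} becomes
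\[\dot v=\eps^{-1}\cL_\eta v+\mathcal N(v),\qquad\mathcal N(v):=(V-\rho[v])\,v,\]
and $\mathcal N$ is a continuous polynomial map on $X$. We decompose
\[v=\Lambda\sum_i\sigma_ib_ie_i+\sqrt\eta\,w,\qquad w\in(1-\Pi)X.\]
The equation is equivalent to
\begin{align*}
\dot b_i&=-\sigma\sum_j\frac{Q_\eta(e_i,e_j)}{\eta^2}\,\frac{\sigma_j}{\sigma_i}\,b_j+\frac{\langle\mathcal N(v),e_i\rangle}{\Lambda\sigma_i},\\
\dot w&=\eps^{-1}\cL_\eta w+\frac\gamma\eps\,\mathcal G,\qquad\mathcal G:=\frac{\eps}{\gamma\sqrt\eta}\,(1-\Pi)\mathcal N(v).
\end{align*}
Both $\mathcal G$ and the right-hand side of the first equation are polynomials of degree $2$ in $(b,w)$. Let $\eta\to0$. The coefficients of $\mathcal G$ tend to $0$. By Lemma~\ref{lem:spectrum}, and because the $\phi_i$ have disjoint supports, the first right-hand side tends coefficientwise to
\[-\sigma\sum_j\Gamma_{ij}\frac{\sigma_j}{\sigma_i}b_j+b_i\Big(\mu_i-\sum_j\Lambda\sigma_jb_j\int\rho[\phi_j]\phi_i^2\Big).\]
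We choose $\sigma$ small, then $\Lambda$ and the $\phi_i$ by Lemma~\ref{lem:matrix}, and finally $\eta$ small. By \eqref{eq:mutation}, the equation for $b$ is then as close as we wish to \eqref{eq:LV}, in $C^2$ on any given bounded set. By Lemma~\ref{lem:matrix}, $Y_k[u]$ is likewise as close as we wish to $(Ab)_k/c_0=y_k$.

We now use the coordinates $(y,\xi)$ of Section~\ref{ss:ode}, and set $W=(\xi,w)$. We endow $(1-\Pi)X$ with the norm $\sup_{t\geq0}e^{\gamma t}\|e^{t\cL_\eta}w\|_X$, which is equivalent to that of $X$ uniformly in $\eta$. On $Z=\R^{m+2}\times(1-\Pi)X$ we use the maximum of the two norms. The system has the form \eqref{eq:normal}, with
\[B=\operatorname{diag}(-1,\ \eps^{-1}\cL_\eta),\qquad J=\operatorname{diag}(1,\ \gamma/\eps).\]
These operators satisfy the assumptions of Lemma~\ref{lem:manifold} as soon as $\eps\leq\gamma$.

We multiply $f$ and $g$ by a fixed cutoff function of $y$, equal to $1$ on $\cB_2$ and supported in $\cB_3$. By \eqref{eq:small}, Lemma~\ref{lem:manifold} applies with $\beta$ as small as we wish, and on $\cB_2\times\{|W|\leq1\}$ we have
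\begin{equation}\label{eq:close}
\|f/\kappa-F\|_{C^1}\leq\delta/4,\qquad|Y[u]-y|\leq\delta.
\end{equation}
In particular, $y$ cannot leave $\cB$ or $\cB_2$ in forward time. So the cutoff does not affect the solutions starting with $y\in\cB_2$ and $|W|\leq1/2$.

Let $\iota(y)$ be the function $u$ with coordinates $(y,h(y))$, and let $\widetilde F(y)=f(y,h(y))/\kappa$. Lemma~\ref{lem:manifold} and \eqref{eq:close} give items $(i)$ and $(ii)$, except for positivity.

\paragraph{Step 2. Positivity.}
For $y\in\cB_1$, consider the nonnegative periodic datum
\[u_0^y:=\eps\Lambda\sum_i\sigma_i\,b_i^*(y)\,\phi_i.\]
By Lemma~\ref{lem:spectrum}, its component $w$ is $O(\sqrt\eta)$, and its coordinates tend to $(y,0)$ as $\eta\to0$, uniformly in $y$. Its phase is therefore a continuous function of $y\in\cB_1$, at distance at most $C\beta+o(1)$ from the identity. By Brouwer's theorem, every point of $\cB$ is the phase of some $u_0^y$.

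Let $y(\cdot)$ be a trajectory of $\kappa\widetilde F$ lying in $\cB$ for all times, and let $\tau\in\R$ and $S>0$. Take a datum as above with phase $y(\tau-S)$. At time $t=S/\eps$, the corresponding nonnegative solution is within $Ce^{-S/2}$ of $\iota(y(\tau))$. Letting $S\to\infty$ gives $\iota(y(\tau))\geq0$. This function is nonzero by \eqref{eq:close}, and hence positive by the strong maximum principle.

\paragraph{Step 3. Compactly supported data.}
Let $u$ be the solution on $\Omega$ whose initial datum equals $u_0^{y_0}$ on $\cC\times\Theta$ and vanishes elsewhere. By \eqref{eq:universal} and \eqref{eq:upper}, $u$ and $\rho$ are bounded independently of $t$ and $\eta$.

Let $D'$ be a ball, compactly contained in $\widehat D$, which contains the supports of $\zeta$ and $V$. On $\partial D'$, we have $\Phi\geq\phi_0\geq c>0$. Outside the integer translates of $D'$, we have $\cL\Phi=0$ and $u_0\leq C\Phi$. By comparison, $u\leq C\Phi$ there for all times. Hence
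\[u\leq C\eta^5\omega\qquad\text{outside the integer translates of }\widehat D.\]

Let $\chi\in C_c^\infty((0,1)^N)$ be equal to $1$ near the projection of the closure of $\widehat D$ on $\R^N$. We regard $\widetilde u=\chi u$ as a function on $\Omega_\#$. It satisfies $Y[\widetilde u]=Y[u]$, and it solves \eqref{eq:main} with initial datum $u_0^{y_0}$ and with the additional source term
\[-2\nabla\chi\cdot\nabla_xu-u\,\Delta\chi-\chi(1-\chi)\rho u.\]
Near the support of this term, $u_0=0$ and $u\leq C\eta^5\omega$. By parabolic gradient estimates, its norm in $X$ is at most $C\eta^5$ for all times.

In the equation for $v$, the source is divided by $\eps^2=\eta^4/\sigma^2$. Thus the coordinates $(y,W)$ of $\widetilde u$ solve \eqref{eq:normal} with $f$ and $g$ perturbed by $O(\eta)$. As long as $y\in\cB_2$ and $|W|\leq1$, we therefore have, for small $\eta$,
\[|W|\leq|W(0)|+4\beta+O(\eta)<1,\qquad|\dot y/\kappa-F(y)|\leq\delta.\]
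These inequalities prevent $(y,W)$ from leaving this region, so they hold for all times. Together with \eqref{eq:close}, this gives item $(iii)$ after rescaling time.

Finally, $Y[u(t)]$ stays away from $0$ for this solution. Theorem~\ref{thm:ext}$(i)$ then implies that $\lambda[r]>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dyn}]
For $(i)$, let $\cB\subset(0,\infty)^2$ have radius $2$. In polar coordinates $(\varrho,\vartheta)$ about its centre, let $F$ be given by $\varrho'=\varrho(1-\varrho^2)$, $\vartheta'=1$. The hyperbolic attracting cycle $\{\varrho=1\}$ persists for $\widetilde F$ when $\delta$ is small. Theorem~\ref{thm:dyn}$(i)$--$(ii)$ gives the stable periodic solution. Next, we apply Theorem~\ref{thm:dyn}$(iii)$ with $y_0$ on the cycle. For small $\delta$, the curve $y$ stays in $\{1/2\leq\varrho\leq3/2\}$ and satisfies $\vartheta'\geq1/2$. Hence $Y_1[u(t)]$ has no limit.

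For $(ii)$, take $d=1$ and a field $F$ with the prescribed number of nondegenerate stable zeros.

For $(iii)$, take $d=3$ and a field $F$ whose flow contains the suspension of a horseshoe inside $\cB$. This invariant set has positive entropy and persists under small $C^1$ perturbations \cite{KH}. Its image under $\iota$ is the required set.
\end{proof}

\end{document}
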